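\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathcal R_{(\eta)}}
\newcommand{\Fe}{F_{(\eta)}}
\DeclareMathOperator{\og}{O}
\DeclareMathOperator{\op}{o}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{other}{Theorem}
\renewcommand{\theother}{\Alph{other}}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Rhaly operators on Hardy spaces]
{An elementary approach to Rhaly operators on Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30H10; 47B91}
\keywords{Hardy spaces, Rhaly operators, Mean Lipschitz spaces}

\begin{abstract}
Galanopoulos and Girela gave necessary conditions and sufficient conditions for a Rhaly operator $\R$ to be bounded on the Hardy space $H^p$ ($1<p<\infty$), in terms of the mean smoothness of the function $\Fe(z)=\sum\eta_nz^n$. We give a short elementary proof of their theorem, with the necessary condition in its sharp form, and of its counterpart for compactness. Necessity follows from a test function which $\R$ maps exactly to $z\Fe'(rz)$. Sufficiency follows from a formula which expresses $\R$ as an integral of first differences of $\Fe$. No multiplier theorem, interpolation theorem, or mixed norm space is used.
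\end{abstract}

\maketitle

\section{Introduction and main results}\label{intro}

The \emph{Rhaly operator} $\R$ of a complex sequence $(\eta)=\{\eta_n\}_{n=0}^\infty$ sends a sequence $\{a_n\}_{n=0}^\infty$ to $\{\eta_n(a_0+\dots+a_n)\}_{n=0}^\infty$. The basic example is the Ces\`aro operator, for which $\eta_n=1/(n+1)$.

Let $\D$ be the unit disc and $\T$ the unit circle. We write $\|\cdot\|_p$ for the norm of $L^p=L^p(\T)$ with respect to normalized arc length. For $f$ analytic in $\D$, set $M_p(r,f)=\|f(r\,\cdot)\|_p$. The Hardy space $H^p$ is defined by the condition $\sup_{r<1}M_p(r,f)<\infty$. For $1\le p<\infty$ we identify it, through boundary values, with the subspace of $L^p$ whose elements have vanishing negative Fourier coefficients (see \cite{Du}).

Letting $\R$ act on the Taylor coefficients of $f(z)=\sum a_kz^k$, we set
\[
\R(f)(z)=\sum_{n=0}^\infty\eta_n\Big(\sum_{k=0}^na_k\Big)z^n,
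\qquad
\Fe(z)=\R(1)(z)=\sum_{n=0}^\infty\eta_nz^n .
\]
Galanopoulos and Girela \cite{GG1} related the behaviour of $\R$ on $H^p$ to the membership of $\Fe$ in the mean Lipschitz spaces $\Lambda^p_{1/p}$ and $\lambda^p_{1/p}$. Our purpose is to give a simpler proof of their results, in the following form. Here $\mathcal B(H^p)$ and $\mathcal K(H^p)$ denote the bounded and the compact operators on $H^p$.

\begin{theorem}\label{bounded}
For every complex sequence $(\eta)$ the following hold.
\par (a) If $1<p<\infty$ and $\R\in\mathcal B(H^p)$, then $\Fe\in\Lambda^p_{1/p}$, that is,
\begin{equation}\label{nec}
M_p(r,\Fe')=\og\big((1-r)^{\frac1p-1}\big),\quad\text{as } r\to1 .
\end{equation}
\par (b) If $1<p\le2$ and $\Fe\in\Lambda^p_{1/p}$, then $\R\in\mathcal B(H^p)$.
\par (c) If $1<q<p<\infty$ and $\Fe\in\Lambda^q_{1/q}$, then $\R\in\mathcal B(H^p)$.
\par (d) For $1<p\le2$, and in particular for $p=2$, $\R\in\mathcal B(H^p)$ if and only if $\Fe\in\Lambda^p_{1/p}$.
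\end{theorem}

\begin{theorem}\label{compact}
Statements (a)--(d) remain true when $\mathcal B$, $\Lambda$, and $\og$ are replaced by $\mathcal K$, $\lambda$, and $\op$, respectively.
\end{theorem}

These statements are known. They contain Theorems 1 and 2 of \cite{GG1}, where the right-hand side of \eqref{nec} carries an extra factor $\log\frac1{1-r}$. The version without the logarithm can be found in \cite[Theorem 1]{GG2}. Shi \cite{Shi} showed that one cannot take $q=p$ in (c) when $p>2$. He also characterized the bounded and the compact Rhaly operators between Bergman and Dirichlet spaces with exponents in $(1,\infty)$. We do not consider those spaces here.

The proof of (b) and (c) in \cite{GG1} follows Nowak's treatment of the Ces\`aro operator \cite{No} and estimates $\R(f)'$ in mixed norm spaces. It depends on an inequality of Littlewood and Paley, an embedding theorem of Flett, and a theorem of Hardy and Littlewood on integral means \cite[Theorem 5.11]{Du}. For (a), the dyadic blocks of $\Fe$ are recovered from the image of a test function by means of a coefficient multiplier. This multiplier is estimated in \cite{GG1} by a theorem of Pavlovi\'c on decreasing coefficients, and in \cite{GG2} by the Marcinkiewicz multiplier theorem. A dyadic description of the mean Lipschitz spaces then gives the conclusion.

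We use none of these results. Part (a) comes from the identity
\begin{equation}\label{test}
\R(f_r)(z)=z\Fe'(rz),\qquad\text{where}\quad f_r(z)=\frac{z(1-z)}{(1-rz)^2}.
\end{equation}
As for (b) and (c), the lack of an integral representation for general Rhaly operators is pointed out in \cite{GG1} as an obstacle. We observe that there is one on the circle:
\begin{equation}\label{rep}
\R(f)(\zeta)=f(0)\Fe(\zeta)+\frac1{2\pi}\int_{-\pi}^{\pi}
\frac{\Fe(e^{-ix}\zeta)-\Fe(\zeta)}{1-e^{ix}}\,f(e^{ix})\,dx .
\end{equation}
The numerator is precisely the difference that a mean Lipschitz condition controls, and the integral can be estimated by elementary real variable inequalities.

Section \ref{prelim} contains the definitions and these inequalities. The necessity statements are proved in Section \ref{necessary} and the sufficiency statements in Section \ref{sufficient}. We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on the exponents involved, and $A\asymp B$ if $A\lesssim B\lesssim A$. The exponent conjugate to $p$ is $p'$.

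\section{Preliminary definitions and results}\label{prelim}

For $0\le r\le1$ and $|x|\le\pi$ we have $|1-re^{ix}|\asymp1-r+|x|$. Hence
\begin{equation}\label{kernel}
\big\|(1-rz)^{-1}\big\|_p\lesssim(1-r)^{\frac1p-1},\qquad 0\le r<1,\quad 1<p<\infty .
\end{equation}

\subsection{Mean Lipschitz spaces}
Let $1<p<\infty$. For $u\in L^p$ and $x\in\mathbb R$, set
\[
D_xu(\zeta)=u(e^{-ix}\zeta)-u(\zeta),\qquad
[u]_p=\sup_{x\ne0}|x|^{-1/p}\|D_xu\|_p .
\]
A function $F\in H^p$ belongs to $\Lambda^p_{1/p}$ if $[F]_p<\infty$, and to $\lambda^p_{1/p}$ if $\|D_xF\|_p=\op(|x|^{1/p})$ as $x\to0$. Since $F(0)-F$ is the average of $D_xF$ over $|x|\le\pi$,
\begin{equation}\label{normF}
\|F\|_p\lesssim|F(0)|+[F]_p .
\end{equation}
These spaces are also commonly defined by the growth of $F'$. The equivalence of the two definitions is due to Hardy and Littlewood (see \cite[Theorem 5.4]{Du}).

\begin{other}\label{HL}
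Let $1<p<\infty$ and let $F$ be analytic in $\D$. Then $F\in\Lambda^p_{1/p}$ if and only if $(1-r)^{1-1/p}M_p(r,F')$ is bounded on $(0,1)$, and in that case its supremum is comparable to $[F]_p$. This quantity tends to $0$ as $r\to1$ if and only if $F\in\lambda^p_{1/p}$.
\end{other}

All these assertions follow from the two estimates
\[
M_p(r,F')\le\frac1{2\pi}\int_{-\pi}^\pi\frac{\|D_xF\|_p}{|1-re^{ix}|^2}\,dx,
\qquad
\|D_xF\|_p\le2\int_\rho^1M_p(r,F')\,dr+\rho|x|M_p(\rho,F'),
\]
where $\rho=\max(0,1-|x|)$. The first comes from Cauchy's formula, and the second from integrating $F'$ along two radii and an arc of radius $\rho$.

For part (c) we need the well-known fact that $\Lambda^p_{1/p}$ increases with $p$.

\begin{lemma}\label{nested}
If $1<q<s<\infty$ and $F\in\Lambda^q_{1/q}$, then $F\in\Lambda^s_{1/s}$ and $[F]_s\lesssim[F]_q$.
\end{lemma}

\begin{proof}
Cauchy's formula, H\"older's inequality, and \eqref{kernel} give
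$M_\infty(r^2,F')\lesssim(1-r)^{-1/q}M_q(r,F')$.
By Theorem \ref{HL}, it follows that $M_\infty(r,F')\lesssim[F]_q(1-r)^{-1}$ and
\[
M_s^s(r,F')\le M_\infty^{s-q}(r,F')\,M_q^q(r,F')\lesssim[F]_q^s\,(1-r)^{1-s}.
\]
Now apply Theorem \ref{HL} with the exponent $s$.
\end{proof}

\subsection{Two elementary inequalities}
The first is Schur's bound for homogeneous kernels (cf.\ \cite[Theorem 319]{HLP}). If $K,\varphi\ge0$ are measurable on $(0,\infty)$ and $1<p<\infty$, then
\begin{equation}\label{schur}
\Big\|\int_0^\infty K(y)\,\varphi(y\,\cdot)\,dy\Big\|_{L^p(0,\infty)}
\le\|\varphi\|_{L^p(0,\infty)}\int_0^\infty K(y)\,y^{-1/p}\,dy .
\end{equation}
This is just Minkowski's inequality, since dilation by $y$ multiplies the norm by $y^{-1/p}$.

The second concerns the averages
\[
V_tu(\zeta)=\frac1t\int_0^tu(e^{-iy}\zeta)\,dy,\qquad t>0,
\]
and takes the place of the Littlewood--Paley inequality. It is proved by telescoping Clarkson's inequality \cite{Cl}, a device borrowed from probability (see \cite{BE}).

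\begin{lemma}\label{telescope}
Let $1<p\le2$ and $t_j=2^{-j}\pi$. If $u\in L^p$ has mean zero, then
\[
\|u\|_p^p\le\sum_{j=0}^\infty\|D_{t_j}V_{t_j}u\|_p^p .
\]
\end{lemma}

\begin{proof}
Since $p/2\le1$, the parallelogram law gives, for $a,b\in\mathbb C$,
\[
\tfrac12\big(|a+b|^p+|a-b|^p\big)\le\big(|a|^2+|b|^2\big)^{p/2}\le|a|^p+|b|^p .
\]
Take $a=V_{2t}u(\zeta)$ and $b=\frac12D_tV_tu(\zeta)$. Then $a+b=V_tu(e^{-it}\zeta)$ and $a-b=V_tu(\zeta)$, so integration over $\T$ yields
\[
\|V_tu\|_p^p-\|V_{2t}u\|_p^p\le\|D_tV_tu\|_p^p .
\]
Sum over $t=t_0,t_1,\dots$, noting that $V_{2\pi}u=0$ and that $V_tu\to u$ in $L^p$ as $t\to0$.
\end{proof}

\section{Necessary conditions}\label{necessary}

From now on we write $F$ for $\Fe$.

\begin{proof}[Proof of Theorem \ref{bounded}\,(a) and Theorem \ref{compact}\,(a)]
Let $\R\in\mathcal B(H^p)$, so that $F=\R(1)\in H^p$. For $0<r<1$ let $f_r$ be as in \eqref{test}. The partial sums of the Taylor coefficients of $f_r$ are the coefficients of
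\[
\frac{f_r(z)}{1-z}=\frac z{(1-rz)^2}=\sum_{n=1}^\infty nr^{n-1}z^n .
\]
Hence $\R(f_r)(z)=zF'(rz)$. On $\T$ we have $|1-z|\le|1-rz|+(1-r)\le2|1-rz|$, so $|f_r(z)|\le2|1-rz|^{-1}$. By \eqref{kernel},
\[
M_p(r,F')=\|\R(f_r)\|_p\le\|\R\|\,\|f_r\|_p\lesssim\|\R\|\,(1-r)^{\frac1p-1},
\]
and $F\in\Lambda^p_{1/p}$ by Theorem \ref{HL}.

The functions $(1-r)^{1-1/p}f_r$ are bounded in $H^p$ and each of their coefficients tends to $0$ as $r\to1$. Since the trigonometric polynomials are dense in $L^{p'}$, these functions tend to $0$ weakly. If $\R$ is compact, their images tend to $0$ in norm. Thus $(1-r)^{1-1/p}M_p(r,F')\to0$, that is, $F\in\lambda^p_{1/p}$.
\end{proof}

\section{Sufficient conditions}\label{sufficient}

We first give the precise form of \eqref{rep}.

\begin{proposition}\label{formula}
Let $1<p<\infty$, $F\in\Lambda^p_{1/p}$, and let $f$ be a polynomial. Then $\R(f)\in H^p$ and $\R(f)=f(0)F+u$, where
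\begin{equation}\label{u}
u=\frac1{2\pi}\int_{-\pi}^\pi\frac{f(e^{ix})}{1-e^{ix}}\,D_xF\,dx .
\end{equation}
The integral converges absolutely in $L^p$, and $u$ has mean zero.
\end{proposition}

\begin{proof}
The integrand is a continuous $L^p$-valued function of $x\ne0$ with norm $\og(|x|^{1/p-1})$, so the integral converges absolutely. The $n$-th Fourier coefficient of $D_xF$ is $0$ for $n\le0$. For $n\ge1$ it is
\[
\eta_n(e^{-inx}-1)=\eta_n(1-e^{ix})\sum_{k=1}^ne^{-ikx}.
\]
Therefore, if $f(z)=\sum a_kz^k$, the $n$-th Fourier coefficient of $u$ is $0$ for $n\le0$ and $\eta_n(a_1+\dots+a_n)$ for $n\ge1$. These are the coefficients of $\R(f)-a_0F$.
\end{proof}

The sufficiency statements will be deduced from the following estimate.

\begin{theorem}\label{estimate}
Suppose that $1<q=p\le2$ or that $1<q<p<\infty$. If $F\in\Lambda^q_{1/q}$, then
\begin{equation}\label{main}
\|\R(f)\|_p\lesssim\big(|F(0)|+[F]_q\big)\|f\|_p,\qquad f\in H^p .
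\end{equation}
\end{theorem}

\begin{proof}
We may assume that $f$ is a polynomial. Indeed, the polynomials are dense in $H^p$, and the bound $|\R(f)(z)|\le\|f\|_p\sum(n+1)|\eta_n||z|^n$ shows that $M_p(r,\R(f))$ depends continuously on $f\in H^p$ for each $r<1$.

In both cases $F\in\Lambda^p_{1/p}$ and $[F]_p\lesssim[F]_q$, by Lemma \ref{nested}. In view of Proposition \ref{formula} and \eqref{normF}, it suffices to show that the function $u$ in \eqref{u} satisfies
\begin{equation}\label{goal}
\|u\|_p\lesssim[F]_q\|f\|_p .
\end{equation}
Set $\varphi(x)=|f(e^{ix})|+|f(e^{-ix})|$ for $0<x<\pi$ and $\varphi(x)=0$ for $x\ge\pi$. Then $\|\varphi\|_{L^p(0,\infty)}\lesssim\|f\|_p$.

\medskip
\emph{The case $q=p\le2$.} The symmetric difference of the intervals $[0,t]$ and $[x,x+t]$ has measure $2\min(t,|x|)$, so $D_xV_t$ has norm at most $2\min(1,|x|/t)$ on $L^p$. Since $D_x$, $D_t$, and $V_t$ commute,
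\[
\|D_tV_t(D_xF)\|_p=\|D_xV_t(D_tF)\|_p\le2\min(1,|x|/t)\,[F]_p\,t^{1/p}.
\]
Applying $D_tV_t$ under the integral sign in \eqref{u}, we obtain
\[
\|D_tV_tu\|_p\lesssim[F]_p\,t^{1/p}\,\Phi(t),
\]
where
\[
\Phi(t)=\int_0^\infty\frac{\varphi(x)}{\max(x,t)}\,dx=\int_0^\infty\frac{\varphi(ty)}{\max(y,1)}\,dy .
\]
The function $\Phi$ is nonincreasing, and $y^{-1/p}/\max(y,1)$ is integrable on $(0,\infty)$. Hence Lemma \ref{telescope} and \eqref{schur} give
\[
\|u\|_p^p\lesssim[F]_p^p\sum_{j=0}^\infty t_j\Phi(t_j)^p
\le2[F]_p^p\int_0^\pi\Phi(t)^p\,dt\lesssim[F]_p^p\|f\|_p^p .
\]

\medskip
\emph{The case $q<p$.} For a measurable function $v$ on $\T$, let $v^*$ be the nonincreasing rearrangement of $|v|$ on $(0,\infty)$. We use its basic properties (see \cite[Chapter X]{HLP}):
\[
\|v^*\|_{L^s(0,\infty)}=\|v\|_s,\qquad
v^*(y)\le y^{-1/s}\|v\|_s,\qquad
\|vh\|_1\le\int_0^\infty v^*(y)h^*(y)\,dy .
\]
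Apply the second of these to $v=D_xF$, with $s=q$ and with $s=2p$. Since $[F]_{2p}\lesssim[F]_q$ by Lemma \ref{nested}, we get
\[
(D_xF)^*(|x|y)\lesssim[F]_q\,K(y),\qquad\text{where}\quad K(y)=\min\big(y^{-\frac1q},\,y^{-\frac1{2p}}\big).
\]
Let $\|h\|_{p'}=1$. The third property and a change of variable give
\[
\frac{\|hD_xF\|_1}{|x|}\lesssim[F]_q\,\Psi(|x|),\qquad\text{where}\quad
\Psi(t)=\int_0^\infty K(y)\,h^*(ty)\,dy .
\]
By \eqref{schur} with the exponent $p'$, and because $q<p$,
\[
\|\Psi\|_{L^{p'}(0,\infty)}\le\int_0^1y^{\frac1{2p}-1}\,dy+\int_1^\infty y^{\frac1p-\frac1q-1}\,dy\lesssim1 .
\]
Thus \eqref{u} and H\"older's inequality yield
\[
\|hu\|_1\lesssim[F]_q\int_0^\infty\varphi(x)\Psi(x)\,dx\lesssim[F]_q\|f\|_p .
\]
Taking the supremum over $h$, we obtain \eqref{goal}.
\end{proof}

\begin{proof}[Proof of parts (b), (c), and (d) of Theorems \ref{bounded} and \ref{compact}]
Parts (b) and (c) of Theorem \ref{bounded} are the two cases of Theorem \ref{estimate}.

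Now let $p$ and $q$ be as in Theorem \ref{estimate}, and let $F\in\lambda^q_{1/q}$. The Fej\'er means $\sigma_N$ are contractions of $L^q$ which commute with $D_x$, so $\|D_x(F-\sigma_NF)\|_q\le2\|D_xF\|_q$. Hence, for every $\delta>0$,
\[
[F-\sigma_NF]_q\le2\sup_{0<|x|\le\delta}|x|^{-1/q}\|D_xF\|_q+2\delta^{-1/q}\|F-\sigma_NF\|_q .
\]
Letting $N\to\infty$ and then $\delta\to0$, we see that $[F-\sigma_NF]_q\to0$. Also $\sigma_NF(0)=F(0)$. Since $\R$ depends linearly on $F$, \eqref{main} shows that $\R$ is the norm limit of the Rhaly operators associated with the polynomials $\sigma_NF$. These have finite rank, so $\R\in\mathcal K(H^p)$. This proves parts (b) and (c) of Theorem \ref{compact}.

In both theorems, (d) follows from (a) and (b).
\end{proof}

\begin{remark}
If $|\eta_n|\le C/n$ for $n\ge1$, Parseval's identity gives
\[
\|D_xF\|_2^2\le C^2\sum_{n\ge1}\min(x^2,4n^{-2})\lesssim C^2|x| .
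\]
Theorem \ref{estimate} with $q=2$ then shows that $\R\in\mathcal B(H^p)$ for $2\le p<\infty$, which is \cite[Theorem 5\,(i)]{GG1}.
\end{remark}

\end{document}
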